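\documentclass{amsart}
\usepackage{amssymb, amsmath}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\cc}{\operatorname{cc}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[The Phase Transition of Inhomogeneous Multigraphs]
{An Elementary Approach to the Phase Transition of Inhomogeneous Multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
De Panafieu and Ravelomanana stated two asymptotic formulas for the total
weight of multigraphs with colored vertices and weighted edges and
components, one below the critical density and one in the window
$m=\frac n2(1+\mu n^{-1/3})$, $|\mu|\le n^{1/12}$.
Their theorem is false as stated. We give counterexamples, correct it,
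and prove the corrected version by elementary means.
The colors are confined to the core of the multigraph, and both regimes
follow from one Cauchy integral by dominated convergence.

The corrected theorem covers the whole window and all the models treated by
these authors: bipartite multigraphs, quantified $2$-Xor formulas and
proper colorings.
\end{abstract}

\maketitle

\section{Introduction}

A random constraint satisfaction problem with two variables in each
constraint is carried by a random multigraph. For several such problems,
the probability of satisfiability is the mean of a weight that depends only
on the cycles. Its behavior therefore changes when the number $m$ of edges
reaches half the number $n$ of vertices, and components with several cycles
appear.

\subsection{Related Works}

Wright~\cite{W77} counted sparse connected graphs by reducing them to their
kernels. Janson, Knuth, \L{}uczak and Pittel~\cite{JKLP93} used this
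reduction to describe random multigraphs with about $n/2$ edges.
The probabilities of $2$-colorability and of $2$-Xor satisfiability in this
range were found by Pittel and Yeum~\cite{PY10} and by Daud\'e and
Ravelomanana~\cite{DR11}.

De Panafieu and Ravelomanana~\cite{PR15} placed these problems in a single
model, related to the inhomogeneous random graphs of~\cite{S02, BJR07}.
Their Theorem~1 is the subject of this paper. Their argument builds the
generating functions of colored trees and components. It then invokes the
large powers theorem~\cite[Theorem~VIII.8]{FS09} and the structure of
classical random multigraphs below the critical density, and a lemma on
coalescing saddle points~\cite[Lemma~3]{JKLP93} in the window.
When components carry no weight, de Panafieu~\cite{P15} reduced the
enumeration to the Laplace method on the proportions of the colors.
Hu and Sun~\cite{HS26} recently counted connected inhomogeneous graphs of
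fixed excess for much more general edge weights.

A weight on the components is also the defining feature of the
random-cluster model. On the complete graph, its transition becomes
discontinuous when this weight exceeds~$2$~\cite{BGJ96, LL06}.
We will meet the same threshold.

\subsection{Our Work}

Theorem~1 of~\cite{PR15} cannot be proved as it is stated, for three reasons.
Multigraphs whose excess is linear in $n$ may outweigh all the others, even
when $m=n/4$. The series in the critical formula diverges when the weight of
the components is large. Finally, a constant factor is missing when $\mu$ is
positive and of order $n^{1/12}$.
The gaps in the original argument concern the sum over the excess.
Below the critical density, this sum is bounded by rescaling the edge
weights, in an inequality that was derived for normalized weights only.
In the window, it is evaluated term by term without a uniform bound.

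We prove both formulas, with the missing factor, for the multigraphs of
excess at most $\eta n$. We then give explicit conditions under which the
other multigraphs are negligible. Two observations simplify the proof.
First, after normalization, deleting a leaf does not change the weight of a
multigraph, so colored trees are never needed.
Second, the inequality $\log(1+x)\le x$ bounds the Cauchy integrand by a
Gaussian on an entire circle, in both regimes and uniformly in the excess.
Dominated convergence then replaces the three results imported
in~\cite{PR15}, and the same bound justifies the sum over the excess.
Besides basic generating function calculus, we use only the formulas of
Lagrange, Stirling and Hankel, the Perron--Frobenius theorem and the bounded
differences inequality.

Several ingredients are borrowed. Kernels come from~\cite{W77, JKLP93}.
The function $A$ below, its integral form and the use of a circle passing
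close to the singularity come from~\cite{JKLP93}.
The reduction to an irreducible matrix and the matrix of colored paths come
from~\cite{PR15}, and the function in Condition~\eqref{eq:entropy}
from~\cite{P15}.

Section~\ref{sec:model} states the theorem.
Section~\ref{sec:applications} contains the applications and the
counterexamples, and Section~\ref{sec:proof} the proof.

\section{Model and Main Theorem} \label{sec:model}

Multigraphs are labelled and may have loops and multiple edges.
Let $\GG$ be the random multigraph on $\{1,\dots,n\}$ whose edges are $m$
independent uniform ordered pairs of vertices, with order and orientation
forgotten. The \emph{compensation factor} $\kappa$ is defined by
$\PP(\GG=G)=\kappa(G)\,2^m m!/n^{2m}$.

Fix $\sigma>0$ and a non-zero symmetric $q\times q$ matrix $R$ with
non-negative entries. We assume that $R$ is \emph{vertex-transitive}:
the permutations of $\{1,\dots,q\}$ that preserve $R$ act transitively.
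The rows of $R$ then have a common sum $\delta$, and up to reordering $R$
consists of $c$ identical irreducible diagonal blocks.
By the Perron--Frobenius theorem, $\delta$ is the spectral radius of $R$ and
an eigenvalue of multiplicity $c$. We set
\[
  \chi(X)=\prod_{\lambda\ne\delta}\Bigl(1-\frac\lambda\delta X\Bigr),
\]
where $\lambda$ runs over the other eigenvalues, with multiplicities.
The quantity to be estimated is
\[
  g(n,m)=\sum_G\kappa(G)\,\sigma^{\cc(G)}
  \sum_{\xi}\ \prod_{vw\in E(G)}R_{\xi(v),\xi(w)},
\]
where $G$ has $n$ vertices, $m$ edges and $\cc(G)$ components, and $\xi$
runs over all assignments of colors in $\{1,\dots,q\}$ to the vertices.

It is convenient to write $g$ as a mean.
Let $\cyc(G)=|E(G)|-|V(G)|+\cc(G)$ be the number of edges outside a spanning
forest. For a symmetric stochastic $r\times r$ matrix $Q$ and independent
uniform colors $\xi(v)\in\{1,\dots,r\}$, put
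\[
  h_Q(G)=\EE_\xi\prod_{vw\in E(G)}rQ_{\xi(v),\xi(w)},
  \qquad\text{and}\qquad
  W(G)=\sigma^{\cyc(G)}h_{R/\delta}(G).
\]
Then
\[
  g(n,m)=\Lambda\,\EE\,W(\GG),
  \qquad\text{where}\quad
  \Lambda=\frac{n^{2m}}{2^mm!}\,\delta^m(\sigma q)^{n-m}.
\]

The \emph{core} of $G$ is obtained by repeatedly deleting vertices of degree
at most one. The \emph{excess} of $G$ is the number of edges of its core
minus the number of vertices of its core. It lies between $0$ and $\cyc(G)$.
We write $g_\eta(n,m)$ for the contribution to $g(n,m)$ of the multigraphs
of excess at most $\eta n$.

Finally, let $\mu_+=\max(\mu,0)$, and for $\tau>0$ define
\begin{gather*}
  e_k=\frac{(6k)!}{2^{3k}\,6^{2k}\,(3k)!\,(2k)!},
  \qquad
  \sum_{k\ge0}e_k^{(\tau)}w^k=\Bigl(\sum_{k\ge0}e_kw^k\Bigr)^{\tau},
  \qquad
  \gamma_\tau=\frac{4\tau^2(1-\tau)}{3(2-\tau)^4}\quad(\tau<2),\\
  A(y,\mu)=\frac{e^{-\mu^3/6}}{3^{(y+1)/3}}
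  \sum_{j\ge0}\frac{(3^{2/3}\mu/2)^j}{j!\,\Gamma((y+1-2j)/3)},\\
  \phi_\tau(\mu)=\sqrt{2\pi}\sum_{k\ge0}\tau^ke_k^{(\tau)}
  A\Bigl(3k+\frac\tau2,\mu\Bigr).
\end{gather*}

\begin{theorem} \label{th:main}
Let $R$ be vertex-transitive and $\sigma>0$.
\begin{enumerate}
\item[(i)] Let $\mathcal I$ be a closed subinterval of $]0,1/2[$.
For every small enough fixed $\eta>0$, uniformly for $m/n\in\mathcal I$,
\[
  g_\eta(n,m)\sim\Lambda\,
  \Bigl(1-\frac{2m}n\Bigr)^{\frac{1-c\sigma}2}
  \chi\Bigl(\frac{2m}n\Bigr)^{-\sigma/2}.
\]
\item[(ii)] Let $c\sigma<2$. For every small enough fixed $\eta>0$,
uniformly for $m=\frac n2(1+\mu n^{-1/3})$ with $|\mu|\le n^{1/12}$,
\[
  g_\eta(n,m)\sim\Lambda\,
  \frac{\phi_{c\sigma}(\mu)\,n^{(c\sigma-1)/6}}{\chi(1)^{\sigma/2}}
  \exp\bigl(\gamma_{c\sigma}\,\mu_+^4\,n^{-1/3}\bigr).
\]
\item[(iii)] In both statements, $g_\eta$ may be replaced by $g$ if
\begin{equation} \label{eq:entries}
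  \sigma q\max_{i,j}R_{i,j}\le2\delta.
\end{equation}
The same is true if every non-uniform probability vector
$x\in\mathbb R^r$ satisfies
\begin{equation} \label{eq:entropy}
  \alpha\log(r\,x^TQx)<D(x):=\sum_{i=1}^r x_i\log(rx_i).
\end{equation}
Here $Q$ consists of $\lceil\sigma\rceil$ diagonal copies of $R/\delta$,
$r=q\lceil\sigma\rceil$, and $\alpha$ is $\max\mathcal I$ for
\textup{(i)} and $1/2$ for \textup{(ii)}.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item These are the formulas of~\cite[Theorem~1]{PR15}, except for the last
factor in (ii). That factor tends to $1$ when $\mu_+=o(n^{1/12})$, and
equals $1$ when $c\sigma=1$. The denominator of $e_k$ is misprinted in that
theorem, and we use the value given in Section~4.3 of the same paper.
\item By (i) and (ii), each formula holds for $g$ \emph{if and only if} the
multigraphs of excess greater than $\eta n$ carry a vanishing share of the
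weight. The truncation thus loses no case in which these formulas are true.
\item Condition~\eqref{eq:entropy} is sharp for integer $\sigma$, up to the
case of equality; see Section~\ref{sec:counter}.
\end{enumerate}

\section{Applications and Counterexamples} \label{sec:applications}

\subsection{Bipartite Multigraphs, Xor Formulas and Colorings}

Each model treated in~\cite{PR15} satisfies~\eqref{eq:entries} and
$c\sigma\le1$, so Theorem~\ref{th:main} applies to it without truncation.

For bipartite multigraphs,
$R=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$\sigma=1/2$. Then $W$ is the indicator of being bipartite and
$\chi(X)=1+X$. In the two regimes, the probability that $\GG$ is bipartite
is asymptotic to
\[
  \Bigl(\frac{n-2m}{n+2m}\Bigr)^{1/4}
  \qquad\text{and}\qquad
  \frac{\phi_{1/2}(\mu)}{2^{1/4}\,n^{1/12}}
  \exp\Bigl(\frac{8}{243}\,\mu_+^4\,n^{-1/3}\Bigr).
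\]

For quantified $2$-Xor formulas, the colors are the vectors of a space over
$\mathbb F_2$, the entry $R_{i,j}$ is the multiplicity of $i+j$ in a fixed
multiset, and $\sigma=1/q$. Condition~\eqref{eq:entries} holds because
$R_{i,j}\le\delta$.

For proper colorings with $q\ge2$ colors, $R$ has zeros on the diagonal and
ones elsewhere, and $\sigma=1$. Condition~\eqref{eq:entries} reads
$q\le2(q-1)$.

\subsection{Why the Corrections Are Needed} \label{sec:counter}

\subparagraph*{Linear Excess.}
Fix any $\sigma>0$. Let $R$ have ones on the diagonal and $1/(q-1)$
elsewhere, so that $c=1$ and $\delta=2$. Let $m$ be even, with
$n/4\le m\le n/2$. With probability $(m/2n)^{2m}\ge64^{-m}$, all the edges
of $\GG$ lie among the first $m/2$ vertices. With probability at least
$q^{-m/2}$, these vertices receive the same color, and each edge then
contributes a factor $q/2$. Hence
\[
  g(n,m)/\Lambda\ge\bigl(\min(\sigma,1)\sqrt q/128\bigr)^m .
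\]
For large fixed $q$ this grows exponentially, and both formulas fail for
$g$. With $\sigma=1$, this also contradicts the assertion in~\cite{P15} that
the first formula holds at every density below $1/2$.

When $\sigma$ is an integer, $W=h_Q$ by~\eqref{eq:copies} below.
Thus $\EE\,W(\GG)=\EE\,(r\,x^TQx)^m$, where $x$ is the vector of color
proportions. Each possible value of $x$ has probability $e^{-nD(x)+o(n)}$.
So $g/\Lambda$ grows exponentially for $m\sim\alpha n$ as soon as the left
side of~\eqref{eq:entropy} exceeds the right side for some $x$.
An example is $R=(1)$, $\sigma=3$, $\alpha=0.495$ and $x=(0.4,0.3,0.3)$.

\subparagraph*{Heavy Components.}
By Lemma~\ref{th:limit}, the terms of the series $\phi_\tau(\mu)$ are
eventually positive and increasing if $\tau>2$, or if $\tau=2$ and $\mu>0$.
A statement on the whole window therefore requires $c\sigma<2$.

\subparagraph*{The End of the Window.}
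For bipartite multigraphs and $\mu\sim n^{1/12}$, the uncorrected formula is
off by the factor $e^{8/243}$.

\section{Proof of Theorem~\ref{th:main}} \label{sec:proof}

The letter $C$ denotes a positive constant that may change from line to
line. It depends only on $R$, $\sigma$ and $\mathcal I$.

\subsection{The Weight of the Cores}

The function $h_Q$ is multiplicative over components. Since the rows of $Q$
sum to $1$, deleting a vertex of degree at most one leaves it unchanged.
The same deletion preserves $\cyc$, so \emph{$W(G)$ depends only on the core
of $G$}.

Suppose that $Q$ consists of $j$ diagonal copies of $Q'$. Only the colorings
that use a single block on each component contribute to $h_Q$, which gives
\begin{equation} \label{eq:copies}
  h_Q(G)=j^{\cyc(G)}h_{Q'}(G).
\end{equation}
Replacing $R$ by one of its blocks and $\sigma$ by $c\sigma$ therefore
changes neither $W$ nor $\chi^{\sigma}$. In the proofs of (i) and (ii), we
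assume that $c=1$ and write
\[
  P=R/\delta,\qquad s=1-t,\qquad y=3k+\sigma/2.
\]
Let $B_k(t)=\sum_G\kappa(G)W(G)\,t^{|V(G)|}/|V(G)|!$, where $G$ runs over
the cores of excess $k$. This series has non-negative coefficients.

\begin{lemma} \label{th:core}
For $|t|<1$, we have
$B_k(t)=\sigma^ke_k^{(\sigma)}\chi(t)^{-\sigma/2}s^{-y}\rho_k(t)$, where
\begin{enumerate}
\item[(a)] $e_k^{(\sigma)}>0$, and $e_k^{(\sigma)}=\sigma e_k(1+O(1/k))$
as $k\to\infty$;
\item[(b)] $\rho_k(t)\le Ce^{Cks}$ for $0\le t<1$;
\item[(c)] $\rho_k(t)=e^{-ks}+o(1)$ when $s\to0$ and $k|s|$ stays bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
A core is a disjoint union of cycles and of a subdivided \emph{kernel},
that is, a possibly empty multigraph with all degrees at least three.
With compensation factors, a cycle of length $\ell\ge1$ counts for
$t^\ell/2\ell$, and the edges of a kernel are subdivided independently, as
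if they were labelled and oriented. The cycles contribute
\[
  \exp\Bigl(\sigma\sum_{\ell\ge1}\tr(P^\ell)\frac{t^\ell}{2\ell}\Bigr)
  =\det(\Id-tP)^{-\sigma/2}=(s\chi(t))^{-\sigma/2}.
\]
Let $J$ be the all-ones matrix and $P'=P-J/q$. After averaging over its
inner colors, a subdivided edge contributes an entry of
\[
  \sum_{\ell\ge1}t^{\ell-1}qP^\ell=\frac Js+\Delta,
  \qquad\Delta=qP'(\Id-tP')^{-1}.
\]
The eigenvalues of $P'$ lie in $[-1,1[$, so $\Delta$ is bounded for
$t\in[0,1]$ and for $t$ near $1$. Its rows sum to zero. A kernel $H$ of
excess $k$ has $2k-d$ vertices and $3k-d$ edges for some $d\ge0$. The
formula for $B_k$ follows, with
\begin{equation} \label{eq:rho}
  e_k^{(\sigma)}\rho_k(t)=\sum_{d}t^{2k-d}s^d
  \sum_H\frac{\kappa(H)\sigma^{\cc(H)}}{(2k-d)!}\,
  \EE_\xi\prod_{vw\in E(H)}\bigl(1+s\Delta_{\xi(v),\xi(w)}\bigr).
\end{equation}

We have $\rho_0=1$, so let $k\ge1$. Let $e^{(\sigma)}_{k,d}$ be the inner
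sum of~\eqref{eq:rho} without the expectation, and $e_{k,d}=e^{(1)}_{k,d}$.
Counting pairings of half-edges gives, for $0\le d<2k$,
\[
  e_{k,d}=\frac{(6k-2d-1)!!}{(2k-d)!\,6^{2k-d}}\cdot
  [x^d]\Bigl(\sum_{j\ge0}\frac{6\,x^j}{(j+3)!}\Bigr)^{2k-d}.
\]
In particular $e_{k,0}=e_k$, and $e^{(\sigma)}_{k,0}=e_k^{(\sigma)}>0$ by
the exponential formula. When $d$ increases by one, the first factor is
multiplied by $6(2k-d)/(6k-2d-1)$, which is at most $3$ and tends to $2$ for
fixed $d$. The series in the second factor is $1+x/4+\cdots$, and its
coefficients are at most those of $e^x$. Therefore
\begin{equation} \label{eq:ekd}
  e_{k,d}\le e_k\frac{(6k)^d}{d!},
  \qquad\text{and}\qquad
  e_{k,d}\sim e_k\frac{k^d}{d!}\quad\text{for fixed $d$ as $k\to\infty$}.
\end{equation}

Next we show that disconnected kernels are negligible. The ratio
\begin{equation} \label{eq:eratio}
  \frac{e_{k+1}}{e_k}=\frac{3k}2+\frac5{24(k+1)}
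\end{equation}
increases, so
$\sum_{0<j<k}e_je_{k-j}\le2e_1e_{k-1}+ke_2e_{k-2}=O(e_k/k)$.
Fix an integer $\ell\ge\max(2,\sigma)$ and let
$Z=\sum_{k\ge1,d}e_{k,d}x^dw^k$, whose coefficients are at most those of
$\sum_{k\ge1}e_ke^{6kx}w^k$. Since $\ell^j\le2(\ell^j-\ell)$ for $j\ge2$,
the disconnected kernels contribute at most
\[
  2\bigl(e^{(\ell)}_{k,d}-\ell e_{k,d}\bigr)
  =2\,[x^dw^k]\sum_{j=2}^\ell\binom\ell jZ^j
  =O\Bigl(\frac{e_k}k\,\frac{(6k)^d}{d!}\Bigr)
\]
to each of $e_{k,d}$ and $e^{(\sigma)}_{k,d}$. Hence
$e^{(\sigma)}_{k,d}-\sigma e_{k,d}$ is of the same order.
Taking $d=0$ proves (a). Bounding each product in~\eqref{eq:rho} by
$(1+Cs)^{3k}$ and summing over $d$ proves (b).

For bounded $k$, which is all that a fixed $\mu$ requires, (c) just says that
$\rho_k(1)=1$. Let $k\to\infty$. The part of $\rho_k(t)$ indexed by $d$ is
$O((6k|s|)^d/d!)$, so we may treat each $d$ separately.
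By~\eqref{eq:ekd}, this part is $e^{-2ks}(ks)^d/d!+o(1)$ times the mean,
over $H$ and $\xi$, of the bounded quantity
\[
  \prod_{vw}\bigl(1+s\Delta_{\xi(v),\xi(w)}\bigr)=e^{sX+o(1)},
  \qquad X=\sum_{vw}\Delta_{\xi(v),\xi(w)}.
\]
As disconnected kernels are negligible, we may take this mean with
$\sigma=1$. Given its degrees, which are at most $d+3$, the kernel is then a
uniform pairing and has $O(1)$ loops on average. Given $H$, only loops
contribute to the mean of $X$, and the variance of $X$ is $O(k)$ because
disjoint edges give independent terms. So $sX\to0$ in probability and the
mean tends to $1$. The sum over $d$ is $e^{-2ks}e^{ks}+o(1)$.
\end{proof}

\subsection{One Cauchy Integral}

Let $p_k$ be the contribution to $\EE\,W(\GG)$ of the multigraphs of excess
$k$, so that $g_\eta=\Lambda\sum_{k\le\eta n}p_k$. Put $N=n-m$,
$\varepsilon=2m/n-1$ and
\[
  \psi(s)=e^{-ns}(1-s)^{-n}(1-s^2)^N,
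  \qquad
  F_k(s)=\frac{\psi(s)}{\psi(-\varepsilon)}(1-s^2)^kB_k(1-s).
\]
Differentiation shows that, for $|s|<1$,
\begin{equation} \label{eq:Phi}
  \frac{\psi(s)}{\psi(-\varepsilon)}=e^{\Phi(s)},
  \qquad
  \Phi(s)=n\int_{-\varepsilon}^s\frac{z(z+\varepsilon)}{1-z^2}\,dz.
\end{equation}

\begin{lemma} \label{th:cauchy}
Let $0<s_0<1$, $t_0=1-s_0$ and $s=1-t_0e^{-i\theta}$.
When $m$ and $N$ tend to infinity, uniformly in $k$ and $s_0$,
\begin{equation} \label{eq:cauchy}
  p_k=(1+o(1))\sqrt{\frac{nm}{2\pi N}}\;\frac{N!}{2^k(N+k)!}
  \int_{-\pi}^{\pi}sF_k(s)\,d\theta.
\end{equation}
Moreover, for every $\theta$,
\begin{equation} \label{eq:gauss}
  |F_k(s)|\le F_k(s_0)\,e^{-\beta(1-\cos\theta)},
  \qquad\text{where}\quad
  \beta=t_0\Bigl(n-\frac{2(N+k)}{(1+s_0)^2}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
A multigraph of excess $k$ is a core with a rooted tree at each vertex,
together with $N+k$ unrooted trees. The trees do not affect $W$, so they
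are counted by the classical series $T=ze^T$ and $T-T^2/2$:
\[
  p_k=\frac{2^mm!\,n!}{n^{2m}}\,[z^n]\frac{(T-T^2/2)^{N+k}}{(N+k)!}B_k(T).
\]
Apply Lagrange's formula $[z^n]\varphi(T)=[t^n](1-t)e^{nt}\varphi(t)$,
note that $t-t^2/2=(1-s^2)/2$, and integrate on $|t|=t_0$.
This gives~\eqref{eq:cauchy}, because by Stirling's formula
\[
  \frac{2^{m-N}m!\,n!\,e^n}{n^{2m}N!}
  \sim\sqrt{\frac{2\pi nm}N}\,
  \frac{(1+\varepsilon)^me^{-n\varepsilon}}{(1-\varepsilon)^N}
  =\sqrt{\frac{2\pi nm}N}\,\frac1{\psi(-\varepsilon)}.
\]

Up to a constant and a power of $t$, the function $F_k$ is
$e^{nt}(2-t)^{N+k}B_k(t)$. On the circle, $|B_k(t)|\le B_k(t_0)$ and
\[
  |e^{nt}|=e^{nt_0}e^{-nt_0(1-\cos\theta)},
  \qquad
  \frac{|2-t|^2}{(2-t_0)^2}=1+\frac{4t_0(1-\cos\theta)}{(1+s_0)^2}.
\]
Now~\eqref{eq:gauss} follows from $\log(1+x)\le x$.
\end{proof}

Since $1-\cos\theta\ge2\theta^2/\pi^2$ on $[-\pi,\pi]$, the
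bound~\eqref{eq:gauss} is Gaussian whenever $\beta>0$.

\begin{proof}[Proof of Theorem~\ref{th:main}\,\textup{(i)}]
Take $s_0=-\varepsilon=|\varepsilon|$, so that $t_0=2m/n$ and
$2N=n(1+s_0)$. If $\eta$ is small, then $\beta\ge n/C$ for all
$k\le\eta n$. For $\theta=x/\sqrt n$ with $x$ fixed, \eqref{eq:Phi} gives
$\Phi(s)=-|\varepsilon|mx^2/2N+o(1)$. By dominated convergence,
\[
  p_0\sim|\varepsilon|^{1/2}B_0(t_0)
  =|\varepsilon|^{(1-\sigma)/2}\chi(2m/n)^{-\sigma/2}.
\]
For $1\le k\le\eta n$, the two lemmas and~\eqref{eq:eratio} give
$p_k\le Cn^{-k}B_k(t_0)\le(C/n)^kk!$.
These bounds sum to $O(1/n)$ when $\eta$ is small.
\end{proof}

\subsection{The Critical Window}

Let $\nu=n^{-1/3}$, so that $\varepsilon=\mu\nu$ and
$|\varepsilon|\le n^{-1/4}$. Dropping the denominator in~\eqref{eq:Phi}
gives, for $|s|\le1/2$,
\begin{equation} \label{eq:cubic}
  \Phi(s)=f(s/\nu)+O\bigl(n(|s|+|\varepsilon|)^5\bigr),
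  \qquad
  f(\zeta)=\frac{\zeta^3}3+\frac{\mu\zeta^2}2-\frac{\mu^3}6.
\end{equation}
We will take $s_0=\nu a$, where $a=a_k$ is the positive critical point of
$\zeta^{-y}e^{f(\zeta)}$. In other words,
\[
  a^2(a+\mu)=y,\qquad a>\max(0,-\mu).
\]
With $b=2a+\mu$, this equation implies
\begin{equation} \label{eq:ab}
  a\le\max(0,-\mu)+y^{1/3},
  \qquad
  b^3\ge a^2b\ge\max(y,a^3).
\end{equation}
Writing $v=x/\sqrt b$, we define two functions of $k$ and $\mu$:
\[
  M_k=\sigma^ke_k^{(\sigma)}\frac{a^{1-y}e^{f(a)}}{\sqrt b},
  \qquad
  I_k=\frac1{\sqrt{2\pi}}\int_{\mathbb R}
  \Bigl(1+\frac{iv}a\Bigr)^{1-y}e^{f(a+iv)-f(a)}\,dx.
\]

\begin{lemma} \label{th:limit}
The $k$-th term of the series $\phi_\sigma(\mu)$, including the factor
$\sqrt{2\pi}$, is $M_kI_k$. Uniformly for $k\ge0$ and $\mu\in\mathbb R$,
we have $|I_k|\le C$, $I_k\ge1/2$ when $a^2b$ is large enough, and
\begin{equation} \label{eq:ratio}
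  \frac{M_{k+1}}{M_k}
  =\frac\sigma2\Bigl(1+\frac\mu{a_k}\Bigr)e^{O(1/(k+1))}.
\end{equation}
\end{lemma}

\begin{proof}
We have $A(y,\mu)=\frac1{2\pi i}\int\zeta^{1-y}e^{f(\zeta)}d\zeta$ along the
two rays from $a$ with directions $e^{\pm i\pi/3}$, traversed upwards.
To see this, expand $e^{\mu\zeta^2/2}$, substitute $u=\zeta^3/3$ and use
Hankel's formula $1/\Gamma(z)=\frac1{2\pi i}\int u^{-z}e^udu$. The identity
\[
  f(a+z)-f(a)=yz/a+bz^2/2+z^3/3
\]
shows that the integrand has Gaussian decay for
$\pi/3\le|\arg z|\le\pi/2$. So the rays can be made vertical, which proves
the first claim.

The same identity bounds the integrand of $I_k$ by $(1+|v|/a)e^{-x^2/2}$,
and $|v|/a\le C|x|$ by~\eqref{eq:ab}. If $a^2b\to\infty$ and $x$ is fixed,
then $v/a$, $y(v/a)^3$ and $v^3$ tend to $0$. The integrand is then
$\exp(-(1+\frac y{a^2b})\frac{x^2}2)+o(1)$, so $I_k\ge2^{-1/2}-o(1)$.

When $y$ increases by $3$, both $a$ and $a+\mu$ increase, so $a$ and $b$ are
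multiplied by factors between $1$ and $1+3/y$. The derivative of
$f(a)-y\log a$ with respect to $y$ is $-\log a$. Together with
Lemma~\ref{th:core}(a) and~\eqref{eq:eratio}, this gives
$M_{k+1}/M_k=\frac{\sigma y}{2a^3}e^{O(1/(k+1))}$, and $y/a^3=1+\mu/a$.
\end{proof}

\begin{lemma} \label{th:terms}
Let $\tilde p_k=n^{(1-\sigma)/6}\chi(1)^{\sigma/2}p_k$ and fix
$0<\eta\le1/64$. For large $n$, uniformly in $k$ and in
$|\mu|\le n^{1/12}$,
\begin{align}
  \tilde p_k&\le CM_k\exp(C\eta^{1/3}k)
  &&\text{if }k\le\eta n, \label{eq:upper}\\
  \tilde p_k&=M_k\bigl(I_k\,e^{k\nu(\mu-a_k)}+o(1)\bigr)
  &&\text{if }k=O(n^{1/4}). \label{eq:local}
\end{align}
In the second case, the exponent $k\nu(\mu-a_k)$ is bounded.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{th:cauchy} with $s_0=\nu a$ and
$\theta=\nu v=\nu x/\sqrt b$. By~\eqref{eq:ab},
$s_0\le|\varepsilon|+(y/n)^{1/3}\le2\eta^{1/3}\le1/2$.
Inserting Lemma~\ref{th:core}, we get
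\[
  \tilde p_k=(1+o(1))\,M_k\,\Theta\,
  \frac1{\sqrt{2\pi}}\int_{|\theta|\le\pi}\frac{sF_k(s)}{s_0F_k(s_0)}\,dx,
\]
where
\[
  \Theta=\frac{n^kN!}{2^k(N+k)!}\cdot\rho_k(t_0)\cdot(1-s_0^2)^k
  \cdot e^{\Phi(s_0)-f(a)}
  \cdot\Bigl(\frac{\chi(1)}{\chi(t_0)}\Bigr)^{\sigma/2}.
\]
Since $2k/n\le y/n=s_0^2(s_0+\varepsilon)\le s_0^2$, we have
\[
  \beta=\frac{nt_0(2s_0+\varepsilon+s_0^2-2k/n)}{(1+s_0)^2}
  \ge\frac{2b}{9\nu^2}.
\]
Also $|s|\le s_0+|\theta|$. So the integrand is bounded by
$C(1+|x|)e^{-x^2/C}$, for all $k\le\eta n$ at once.
The first factor of $\Theta$ is at most $(1-\varepsilon)^{-k}$, the second
is at most $Ce^{Cks_0}$, and $\Phi(s_0)-f(a)=O(n^{-1/4}+y(y/n)^{2/3})$
by~\eqref{eq:cubic}. This proves~\eqref{eq:upper}.

Now let $k=O(n^{1/4})$, so that $a=O(n^{1/12})$ and $s_0=O(n^{-1/4})$.
Then $k\varepsilon$ and $ks_0$ are bounded, and the five factors of $\Theta$
are asymptotic to $e^{k\varepsilon}$, $e^{-ks_0}$, $1$, $1$ and $1$.
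For fixed $x$ we have $v=O(1)$, hence $s=\nu(a+iv)(1+O(\nu))$ and
$k(s-s_0)\to0$. The factor $1+O(\nu)$ changes $(1-y)\log s$ and $f(s/\nu)$
by $O(\nu n^{1/4})=o(1)$. By~\eqref{eq:cubic} and Lemma~\ref{th:core}(c),
the integrand therefore differs from that of $I_k$ by $o(1)$.
Dominated convergence gives~\eqref{eq:local}.
\end{proof}

Since $p_k\ge0$ and $I_k$ is continuous in $\mu$, applying~\eqref{eq:local}
with $k$ fixed and $\mu$ convergent shows that $I_k\ge0$ for all $k$ and
$\mu$.

\begin{proof}[Proof of Theorem~\ref{th:main}\,\textup{(ii)}]
Here $\sigma<2$, so $\vartheta=(2+\sigma)/4$ lies between $\sigma/2$ and
$1$. By~\eqref{eq:ratio}, there is a constant $L\ge1$ such that
$M_{k+1}\le\vartheta M_k$ for all $k\ge L(1+\mu_+^3)$.
Thus $S=\sum_kM_k$ is finite. Let $K$ be a random integer with
$\PP(K=k)=M_k/S$, so that
\[
  \phi_\sigma(\mu)=S\,\EE I_K.
\]
For $k>6Ln^{1/4}$, we have $M_k\le\vartheta^{k/2}S$. Choose $\eta$ so small
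that $\exp(C\eta^{1/3})\le\vartheta^{-1/4}$ in~\eqref{eq:upper}. Then
Lemma~\ref{th:terms} gives
\[
  \sum_{k\le\eta n}\tilde p_k
  =S\Bigl(\EE\bigl[I_K\,e^{K\nu(\mu-a_K)};\,K\le6Ln^{1/4}\bigr]+o(1)\Bigr).
\]
The quantity in the expectation is bounded. It remains to show that
$\EE I_K\ge1/C$, and that
\begin{equation} \label{eq:exponent}
  K\nu(\mu-a_K)-\gamma_\sigma\mu_+^4\nu\longrightarrow0
  \quad\text{in probability.}
\end{equation}

By Lemma~\ref{th:limit} and~\eqref{eq:ab}, there is a constant $k_0$ such
that $I_k\ge1/2$ whenever $k\ge k_0$ or $\mu\le-k_0$. If $\mu>-k_0$, then
$1+\mu/a=y/a^3\ge1/C$, so $\PP(K\ge k_0)\ge1/C$ by~\eqref{eq:ratio}.
As every $I_k$ is non-negative, $\EE I_K\ge1/C$ in all cases.

For~\eqref{eq:exponent}, we may pass to a subsequence on which $\mu$ is
bounded above or tends to $+\infty$. In the first case $K$ is tight, and
both terms tend to $0$. In the second case, note that
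$\frac\sigma2(1+\mu/a)$ decreases with $a$ and equals $1$ at
$a^*=\sigma\mu/(2-\sigma)$. Put
\[
  k^*=\frac{(a^*)^2(a^*+\mu)}3=\frac{2\sigma^2\mu^3}{3(2-\sigma)^3}.
\]
For each $\omega>0$ there is thus an $\omega'>0$ such that, for large $\mu$,
the ratio~\eqref{eq:ratio} exceeds $1+\omega'$ when $k\le(1-\omega)k^*$ and
is below $1-\omega'$ when $k\ge(1+\omega)k^*$. (For bounded $k$, it tends to
infinity.) Hence $K/k^*\to1$ and $a_K/a^*\to1$ in probability.
Since $k^*(\mu-a^*)=\gamma_\sigma\mu^4$ and $\mu^4\nu\le1$, this
proves~\eqref{eq:exponent}.
\end{proof}

\subsection{Multigraphs with Linear Excess}

\begin{lemma} \label{th:linear}
Let $Q$ be any symmetric stochastic $r\times r$ matrix that
satisfies~\eqref{eq:entropy} for some $0<\alpha\le1/2$, and let
$m\le\alpha n+o(n)$. For each fixed $0<\eta<1$, the quantity
$\EE[h_Q(\GG);\,\cyc(\GG)>\eta n]$ is exponentially small in $n$.
\end{lemma}

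\begin{proof}
Condition on the coloring $\xi$. Let $x$ be its vector of proportions and
$Y=r\,x^TQx$, which we may assume positive. The conditional expectation is
$Y^m\,\PP_\xi(\cyc>\eta n)$, where under $\PP_\xi$ the $m$ edges are
independent and equal to $(v,w)$ with probability
\[
  \Pi_{v,w}=\frac{rQ_{\xi(v),\xi(w)}}{n^2Y}.
\]
The vector $x$ takes at most $(n+1)^r$ values, each with probability at most
$e^{-nD(x)}$. By~\eqref{eq:entropy} and compactness, $e^{-nD(x)}Y^m$ is at
most $e^{o(n)}$, and is exponentially small outside any fixed neighborhood
of the uniform vector. It is therefore enough to bound
$\PP_\xi(\cyc>\eta n)$ in one such neighborhood.

Choose it so that the row sums of $\Pi$ are at most $(1+\eta/2)/n$.
Consider the first $m'=\min(m,\lfloor(1-\eta/2)n/2\rfloor)$ edges. Since
$\Pi$ has rank at most $r$, the mean number of cycles of length $\ell$ that
they form is at most
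\[
  (2m')^\ell\tr(\Pi^\ell)\le r(1-\eta^2/4)^\ell.
\]
Each further edge increases $\cyc$ by at most one. So the mean of $\cyc$ is
at most $O(1)+m-m'$, which is below $\eta n/2$ for large $n$.

The bounded differences inequality~\cite{M89} states that a function of $m$
independent variables, which changes by at most $1$ when one variable is
changed, exceeds its mean by $z$ with probability at most $e^{-2z^2/m}$.
It applies to $\cyc$ and gives $\PP_\xi(\cyc>\eta n)\le e^{-\eta^2n/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}\,\textup{(iii)}]
In both regimes, $g_\eta/\Lambda\ge e^{-o(n)}$. In the window this follows
from $\phi_\sigma(\mu)\ge M_0/C\ge e^{-C(1+|\mu|^3)}$, in the notation of
the previous proof. Since the excess is at most $\cyc$, it suffices to bound
$W$ by a function $h_Q$ to which Lemma~\ref{th:linear} applies.
We return to the original $R$ and $\sigma$.

Under~\eqref{eq:entropy}, Equation~\eqref{eq:copies} gives
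$W\le\lceil\sigma\rceil^{\cyc}h_{R/\delta}=h_Q$.

Under~\eqref{eq:entries}, bound the factor of each edge outside a spanning
forest by $q\max_{i,j}R_{i,j}/\delta$. The forest has weight $1$, so
$W\le2^{\cyc}=h_{\Id}$, where $\Id$ is the $2\times2$ identity matrix.
This matrix satisfies~\eqref{eq:entropy} with $\alpha=1/2$. Indeed, for
$x=(\frac{1+z}2,\frac{1-z}2)$ and $z\ne0$,
\[
  \frac12\log(1+z^2)<\frac{z^2}2
  \le\sum_{j\ge1}\frac{z^{2j}}{2j(2j-1)}=D(x). \qedhere
\]
\end{proof}

\section{Conclusion}

Once the weight is moved to the core, a single Gaussian bound on a circle
gives the enumeration of inhomogeneous multigraphs below the critical
density and throughout the window $|\mu|\le n^{1/12}$. Because this bound is
uniform in the excess, it also reveals the threshold $c\sigma=2$ and the
factor missing at the end of the window.

Two questions are not settled here. We give no critical formula for
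$c\sigma=2$, and in particular we neither prove nor refute the formula
of~\cite{PR15} for $c\sigma=2$ and $\mu\le0$. For non-integer $\sigma$, the
explicit conditions of Theorem~\ref{th:main}\,(iii) are only shown to be
sufficient, and we have not located the exact density at which multigraphs
of linear excess take over.

\end{document}
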